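\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rab}{\rho_{\mathbf{b}}^{\rm ab}}
\DeclareMathOperator{\re}{Re}

\title{A short proof that the abelian complexity of an automatic sequence need not be regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allouche, Rampersad, Rigo, Shallit, and Stipulanti found a $2$-automatic
sequence with non-$2$-regular abelian complexity. We give a short proof of
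their theorem, which needs no extremal factors and no exact formula, by
reducing it to the irrationality of $\sqrt7$.
\end{abstract}

\noindent\textbf{\emph{2020 Mathematics Subject Classification:}}
Primary 68R15; Secondary 11B85, 11K06.

\section{Introduction}

In the {\it abelian} theory of words, two finite words are identified when one
is a rearrangement of the other. The {\it abelian complexity}
$\rho_{\bf u}^{\rm ab}(n)$ of a sequence ${\bf u}=(u(n))_{n\ge0}$ is the number
of its factors (contiguous blocks) of length $n$ that remain distinct after
this identification.

\medskip

Fix an integer $k\ge2$. The sequence $\bf u$ is {\it $k$-automatic} if a finite
automaton can compute $u(n)$ from the base-$k$ digits of $n$. An integer
sequence $\bf u$ is {\it $k$-regular} if the subsequences
$(u(k^jn+h))_{n\ge0}$, for $j\ge0$ and $0\le h<k^j$, all lie in one
finite-dimensional $\Q$-vector space. See \cite{AS} for both notions.

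\medskip

Madill and Rampersad \cite{MR} asked whether $\rho_{\bf u}^{\rm ab}$ is
$k$-regular whenever $\bf u$ is $k$-automatic. The answer is positive for, among
others,
\begin{itemize}
\item the Thue--Morse sequence \cite{RSZ};
\item the paperfolding sequence \cite{MR};
\item the Rudin--Shapiro sequence \cite{LCWW}.
\end{itemize}
Allouche, Rampersad, Rigo, Shallit, and Stipulanti \cite{ARRSS} recently gave a
counterexample $\bf b$. Their proof, the only one we know of, has two parts.
The first constructs extremal factors by induction, and so obtains an exact
formula for $\rab(4^m)$. The second translates the parity of the terms in that
formula into a trigonometric inequality, and shows that this parity is not
eventually periodic.

\medskip

This note proves the same theorem, for the same sequence, without either part.
The triangle inequality is enough to show that $\rab(4^m)/7^{m/2}$ behaves like
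a continuous function sampled along an irrational rotation. It therefore has
the same average $\mu>0$ over even $m$ as over odd $m$. Regularity would then
make both $\mu$ and $\sqrt7\,\mu$ rational. The exact formula and the parity
statement, which are intermediate results in \cite{ARRSS}, are neither used nor
recovered.

\medskip

From \cite{ARRSS} we keep the sequence, the lengths $4^m$, the number $\lambda$
below, and the use of $\cos2\theta$ to see that the rotation is irrational. The
link between the imbalance of factors and the eigenvalues of a substitution was
studied by Adamczewski \cite{Ada}. Rescaled limit functions were used for the
partial sums of the Rudin--Shapiro sequence in \cite{BEM}, and for its abelian
complexity in \cite{LCWW}. Lemma~\ref{lem:mean} is a classical form of Weyl's
equidistribution theorem \cite{Weyl}, whose application to radial limits of
power series goes back to Hecke \cite{Hecke}. Our last step is analogous to the
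test of non-automaticity by irrational frequencies \cite[Sect.~3]{ASY}.

\section{The sequence and the main theorem}

Let $d_3(n)$ count the digits equal to $3$ when $n$ is written in base $4$. The
sequence ${\bf b}=(b(n))_{n\ge0}$ of \cite{ARRSS} has $b(n)=1$ if $3$ divides
$d_3(n)$, and $b(n)=0$ otherwise.

\begin{theorem}[{\cite[Thm.~7]{ARRSS}}]\label{thm:main}
The abelian complexity $\rab$ is not $2$-regular, although $\bf b$ is
$2$-automatic.
\end{theorem}

Put
\[
\omega=e^{2\pi i/3},\qquad z(n)=\omega^{d_3(n)},\qquad
\lambda=3+\omega=\frac{5+i\sqrt3}{2}=\sqrt7\,e^{i\theta}.
\]
Since $\re\omega=\re\omega^2=-1/2$, and since exactly one of the four possible
last digits is a $3$, we have
\begin{equation}\label{eq:z}
b(n)=\frac13+\frac23\re z(n)
\qquad\text{and}\qquad
\sum_{h=0}^{3}z(4n+h)=\lambda z(n).
\end{equation}
Moreover, $\theta/\pi$ is irrational. Otherwise
$2\cos2\theta=(\lambda^2+\overline{\lambda}{}^2)/7=11/7$ would be a sum of two
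roots of unity, and hence an algebraic integer.

\section{An asymptotic formula for a subsequence of
\texorpdfstring{$\rab$}{the abelian complexity}}

\begin{proposition}\label{pro:asymptotic}
There is a continuous $2\pi$-periodic function $F\colon\R\to[0,\infty)$, not
identically zero, such that
\[
7^{-m/2}\rab(4^m)=F(m\theta)+o(1)\qquad(m\to\infty).
\]
\end{proposition}

\begin{proof}
For $m,p\ge0$, let $S_m(p)=z(p)+z(p+1)+\cdots+z(p+4^m-1)$, and define
\[
F_m(t)=\frac23\,\max_{p,q\ge0}\,
\re\Bigl(e^{it}\lambda^{-m}\bigl(S_m(p)-S_m(q)\bigr)\Bigr).
\]
Each $S_m$ takes finitely many values, so $F_m$ is continuous. It is also
$2\pi$-periodic and nonnegative (take $p=q$).

By \eqref{eq:z}, the length-$4^m$ factor of $\bf b$ at position $p$ contains
$\frac13 4^m+\frac23\re S_m(p)$ ones. This count determines the abelian class of
the factor. It changes by at most $1$ from $p$ to $p+1$, so its values form an
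interval of integers. As $e^{im\theta}\lambda^{-m}=7^{-m/2}$, we get
\begin{equation}\label{eq:width}
\rab(4^m)=1+7^{m/2}F_m(m\theta).
\end{equation}

Again by \eqref{eq:z}, we have $S_{m+1}(4p)=\lambda S_m(p)$. Advancing the
starting position by one exchanges two terms of modulus $1$, so
\begin{equation}\label{eq:shift}
\lvert S_{m+1}(4p+h)-\lambda S_m(p)\rvert\le 2h\le 6\qquad(0\le h\le3).
\end{equation}
Thus restricting the maximum in $F_{m+1}$ to positions divisible by $4$ gives
exactly $F_m$, while the other positions gain at most
$\frac23(6+6)\lvert\lambda\rvert^{-m-1}$. In other words,
\begin{equation}\label{eq:cauchy}
0\le F_{m+1}(t)-F_m(t)\le 8\cdot7^{-(m+1)/2}\qquad(t\in\R).
\end{equation}
So $(F_m)_{m\ge0}$ converges uniformly to a continuous $2\pi$-periodic function
$F\ge F_0\ge0$, and \eqref{eq:width} gives the stated formula. Finally,
$F(0)\ge F_0(0)=\rab(1)-1=1$.
\end{proof}

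\section{Averages and non-regularity}

We include the proof of the following standard fact. It uses only the
Weierstrass approximation theorem: every continuous $2\pi$-periodic function is
a uniform limit of trigonometric polynomials.

\begin{lemma}\label{lem:mean}
Let $G$ be continuous and $2\pi$-periodic, let $\alpha/(2\pi)$ be irrational, and
suppose that $y(j)=G(j\alpha)+o(1)$ as $j\to\infty$. Then
\[
\lim_{x\to1^-}\,(1-x)\sum_{j\ge0}y(j)x^j=\frac1{2\pi}\int_0^{2\pi}G(t)\,dt .
\]
\end{lemma}

\begin{proof}
For $0<x<1$, the weights $(1-x)x^j$ are positive and sum to $1$, and each tends
to $0$ as $x\to1^-$. Hence the $o(1)$ term contributes nothing to the limit.
Also, changing $G$ uniformly by at most $\varepsilon$ changes both the weighted
sum and the right-hand side by at most $\varepsilon$. By approximation and
linearity, we may therefore take $G(t)=e^{i\ell t}$, with $\ell\in\Z$, and
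$y(j)=G(j\alpha)$. The weighted sum is then $(1-x)/(1-xe^{i\ell\alpha})$. It
equals $1$ if $\ell=0$, and otherwise tends to $0$ because
$e^{i\ell\alpha}\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A three-state automaton reading base-$4$ digits computes $d_3(n)\bmod3$. So
$\bf b$ is $4$-automatic, which is equivalent to being $2$-automatic
\cite[Thm.~6.6.4]{AS}.

Suppose that $\rab$ is $2$-regular. The sequences $(\rab(16^\ell n))_{n\ge0}$,
for $\ell\ge0$, are then linearly dependent over $\Q$. That is, for some
rationals $c_0,\ldots,c_d$, not all zero,
\[
\sum_{\ell=0}^{d}c_\ell\,\rab(16^\ell n)=0\qquad(n\ge0).
\]
Fix $\delta\in\{0,1\}$. Taking $n=4^{2j+\delta}$ shows that the integer sequence
$(\rab(4^{2j+\delta}))_{j\ge0}$ satisfies a linear recurrence with constant
rational coefficients. Hence
\[
R_\delta(x)=(1-x)\sum_{j\ge0}\frac{\rab(4^{2j+\delta})}{7^j}\,x^j
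\]
is a rational function with rational coefficients.

By Proposition~\ref{pro:asymptotic},
\[
\frac{\rab(4^{2j+\delta})}{7^j}=7^{\delta/2}F(2j\theta+\delta\theta)+o(1).
\]
So the series converges for $\lvert x\rvert<1$, and Lemma~\ref{lem:mean}, with
$\alpha=2\theta$ and $G(t)=7^{\delta/2}F(t+\delta\theta)$, gives
\[
\lim_{x\to1^-}R_\delta(x)=7^{\delta/2}\mu,
\qquad\text{where}\quad \mu=\frac1{2\pi}\int_0^{2\pi}F(t)\,dt>0 .
\]
This limit is finite, so $R_\delta$ has no pole at $1$, and the limit is the
rational number $R_\delta(1)$. Therefore $\sqrt7=R_1(1)/R_0(1)$ is rational, a
contradiction.
\end{proof}

\begin{remark}
The morphisms $a\mapsto a^r(a+1)$ are proposed for study in
\cite[Rem.~4]{ARRSS}. Over the alphabet $\Z/3\Z$, our proof applies to every
$r\ge3$: the characteristic sequence of the $0$'s in the fixed point starting
with $0$ is $(r+1)$-automatic, and its abelian complexity is not
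$(r+1)$-regular. Indeed, this fixed point counts, modulo $3$, the digits $r$ in
base $r+1$. Replace $4$ by $r+1$, $\lambda$ by $r+\omega$, and $7$ by
$N=r^2-r+1$. The constants $6$ and $8$ in \eqref{eq:shift} and
\eqref{eq:cauchy} become $2r$ and $8r/3$. Both irrationality statements persist,
because $2\cos2\theta=2-3/N$ is not an integer and $(r-1)^2<N<r^2$.
\end{remark}

\end{document}
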